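\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,fullpage}

\newcommand{\C}{\mathbb{C}_{\infty}}
\newcommand{\Ka}{K^{\mathrm{alg}}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\tors}{\phi_{\mathrm{tor}}}
\newcommand{\dirac}{\overline{\delta}}
\newcommand{\goes}{\stackrel{w}{\rightarrow}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Equidistribution for torsion points of a Drinfeld module]{An elementary proof of equidistribution for torsion points of a Drinfeld module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ghioca's equidistribution theorem for torsion points of a Drinfeld module of generic characteristic. An estimate for a discriminant takes the place of the open image theorem. The hypotheses on the endomorphism ring and on the modular transcendence degree become unnecessary.
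\end{abstract}

\maketitle

\section{Introduction}
\label{se:intro}

Galois orbits of points of small height are equidistributed on abelian varieties, by Szpiro, Ullmo and Zhang \cite{SUZ}, and on tori, by Bilu \cite{Bilu}. Ghioca \cite{G} obtained an analogue for the torsion points of a Drinfeld module of generic characteristic which has no extra endomorphisms and cannot be defined over a finite extension of $F=\mathbb{F}_q(t)$. He describes the orbits by means of the ad\`elic open image theorem of Breuer and Pink \cite{BP}, and then counts their points in a ball by M\"obius inversion. He later treated finite extensions of $F$ in \cite[Theorem 4.8]{G2}, using the open image theorem of Pink and R\"utsche \cite{PR}.

Over a global field there is another approach, through discriminants and energy; see Rumely \cite{Rum} and especially Baker and Hsia \cite{BH}, who treat polynomials with compact filled Julia set. In Ghioca's theorem, however, the ground field $K$ is transcendental over $F$ and its valuation is an \emph{arbitrary} extension of the infinite place, which need not occur in the usual product formulas for $K$. Equidistribution of small points over such fields is known at divisorial valuations (Gubler \cite{Gub}) and at fully transcendental ones (Guo, Shang, Yang and Yuan \cite{GSYY}). These results do not reach, for instance, a valuation given by an embedding $K\subset\mathbb{F}_q((1/t))$. At the analogous valuations of $\mathbb{Q}(t)$, small points can fail to equidistribute \cite{GSYY}.

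We show that for torsion points the discriminant method works at every extension of the infinite place. The reason is that the discriminant of a Galois-stable set of torsion points is a unit in a fixed finite extension of a polynomial ring over $F$. Its norm therefore lies in $F^{\times}$, where there is a product formula. This is Lemma~\ref{L:lower}, the one step for which we know no earlier source. The overall strategy is that of \cite{BH}, and Lemma~\ref{L:upper} is a crude form of a bound of Benedetto \cite{Ben}. We prove all the steps, assuming only textbook facts: Noether normalization, extension of absolute values, the product formula for $\mathbb{F}_q(t)$, and Haar measure on a compact group. Nothing is needed about the image of Galois, heights, uniformization or potential theory.

\section{Statement of the main result}
\label{se:statement}

Write $A=\mathbb{F}_q[t]$ and $F=\mathbb{F}_q(t)$, and let $K$ be a finitely generated extension of $F$. A Drinfeld module of generic characteristic over $K$ is an $\mathbb{F}_q$-algebra homomorphism $b\mapsto\phi_b$ from $A$ to the ring $K\{\tau\}$ of $\mathbb{F}_q$-linear polynomials under composition, with
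$$\phi_t(X)=a_0X+a_1X^q+\dots+a_rX^{q^r},\qquad a_0=t,\quad r\ge 1,\quad a_r\ne 0.$$
Put $d=q^r$. For $b\ne 0$ the derivative of $\phi_b$ is the nonzero constant $b$, so its roots are simple. They form a finite $A$-module $\phi[b]\subset\Ks$, and $\tors$ is the union of these modules.

Choose any real-valued extension to $K$ of the valuation $v_{\infty}=-\deg$ of $F$. Let $\C$ be the completed algebraic closure of the completion of $K$, with absolute value $|x|=q^{-v_{\infty}(x)}$, and take $\Ks\subset\Ka$ inside $\C$. The closure $T$ of $\tors$ in $\C$ is a compact group (see Remark~\ref{R:compact}). Let $\nu$ be its Haar probability measure. By uniqueness of Haar measure, this is the measure constructed in \cite{G} from the exponential function.

\begin{definition}
For a finite nonempty set $S\subset T$, let $\dirac_S$ be the uniform probability measure on $S$. For $x\in\tors$, put $\dirac_x=\dirac_{O(x)}$, where $O(x)$ is the orbit of $x$ under $\Gal(\Ks/K)$. We write $\lambda_k\goes\lambda$ if $\int f\,d\lambda_k\to\int f\,d\lambda$ for all continuous $f:T\to\mathbb{R}$.
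\end{definition}

\begin{theorem}
\label{T:equi}
Let $\phi$ be a Drinfeld module of generic characteristic over a finitely generated field $K$. For every sequence $\{x_k\}$ of distinct points of $\tors$, we have $\dirac_{x_k}\goes\nu$.
\end{theorem}

\begin{remark}
The main theorem of \cite{G} is the case in which $\phi$ has endomorphism ring $A$ and modular transcendence degree at least $2$. Finite generation of $K$ is implicit there, being a hypothesis of the theorem quoted from \cite{BP}. It cannot simply be dropped: if $K$ is separably closed, every orbit is a single point.
\end{remark}

\section{Proof of the main theorem}
\label{se:proof}

We call a set \emph{stable} if it is preserved by $\Gal(\Ks/K)$. Working with all stable sets spares us any lower bound for the size of an orbit.

\begin{proposition}
\label{P:sets}
If $S_k\subset\tors$ are finite stable sets with $\#S_k\to\infty$, then $\dirac_{S_k}\goes\nu$.
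\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:equi} from Proposition~\ref{P:sets}]
If the theorem fails, there are a continuous function $f$ and $\eta>0$ such that $\int f\,d\dirac_{x_k}\ge\int f\,d\nu+\eta$ for infinitely many $k$. Discard the other terms, and let $S_k=O(x_1)\cup\dots\cup O(x_k)$. Then $\#S_k\ge k$. Two orbits are equal or disjoint, so the average of $f$ over $S_k$ is also at least $\int f\,d\nu+\eta$. This contradicts the proposition.
\end{proof}

To prove the proposition we may assume that $a_r=1$. Indeed, choose $\gamma\in\Ks$ with $\gamma^{d-1}=a_r$, and replace $K$, $\phi_b(X)$ and $S_k$ by $K(\gamma)$, $\gamma\phi_b(X/\gamma)$ and $\gamma S_k$. Multiplication by $\gamma$ carries the old pair $(T,\nu)$ to the new one. From now on $\phi_b$ is thus monic whenever $b$ is monic.

For a set $S\subset\tors$ with $n\ge 2$ elements, define
$$D(S)=\prod_{\substack{y,z\in S\\ y\ne z}}(y-z),\qquad M(n)=2dn\lceil\log_d n\rceil.$$
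What matters about $M(n)$ is that $M(n)/n^2\to 0$.

\begin{lemma}
\label{L:upper}
Let $\|\cdot\|$ be any ultrametric absolute value on $\Ka$, and let $C=\max_i\|a_i\|\ge 1$. Then $\|y\|\le C$ for all $y\in\tors$, and $\|D(S)\|\le C^{M(n)}$ for all $S\subset\tors$ with $n\ge 2$ elements.
\end{lemma}

\begin{proof}
Let $y$ have the largest absolute value in $\phi[b]$. If $\|y\|>C$, then $\|\phi_t(y)\|=\|y\|^d>\|y\|$, which is impossible because $\phi_t(y)\in\phi[b]$. This proves the first claim.

Let $h=\lceil\log_d n\rceil$. For $0\le\ell<n$, write $\ell=\sum_{j=0}^{h-1}\ell_jd^j$ with $0\le\ell_j<d$, and set
$$P_\ell(X)=\prod_{j=0}^{h-1}\phi_{t^j}(X)^{\ell_j}.$$
This polynomial is monic of degree $\ell$, so row operations on the Vandermonde matrix give
$$D(S)=\pm\Bigl(\det\bigl(P_\ell(y)\bigr)_{0\le\ell<n,\ y\in S}\Bigr)^2.$$
Each entry is a product of at most $dh$ torsion points, hence has absolute value at most $C^{dh}$. The ultrametric inequality now gives $\|D(S)\|\le C^{2ndh}$.
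\end{proof}

\begin{remark}
\label{R:compact}
The first claim, applied to $|\cdot|$, also proves that $T$ is compact. For $y\in\tors\setminus\phi[t^j]$, the logarithmic derivative of $\phi_{t^j}$ at $y$ is
$$\frac{t^j}{\phi_{t^j}(y)}=\sum_{z\in\phi[t^j]}\frac{1}{y-z}.$$
So $y$ is within distance $Cq^{-j}$ of the finite set $\phi[t^j]$, and $\tors$ is totally bounded.
\end{remark}

\begin{lemma}
\label{L:lower}
There is a constant $H\ge 1$ such that $|D(S)|\ge H^{-M(n)}$ for every stable set $S\subset\tors$ with $n\ge 2$ elements.
\end{lemma}

\begin{proof}
Apply Noether normalization to a finitely generated $F$-algebra which contains the $a_i$ and has fraction field $K$. We obtain a polynomial ring $B=F[s_1,\dots,s_m]\subset K$, with $m\ge 0$, such that the $a_i$ are integral over $B$ and $K$ has finite degree $e$ over $L=F(s_1,\dots,s_m)$. Let $R$ be the integral closure of $B$ in $\Ka$. Then $R\cap L=B$.

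A nonzero torsion point is a root of $\phi_b(X)/X$ for some monic $b\in A$. This polynomial is monic, lies in $R[X]$, and has constant term $b\in F^{\times}$. Hence every nonzero torsion point is a unit of $R$. The factors $y-z$ of $D(S)$ are such points, so $D(S)\in R^{\times}$. Also $D(S)\in K$, because $S$ is stable.

List the $L$-embeddings of $K$ in $\Ka$, repeating each as many times as the inseparable degree of $K/L$, and extend them to automorphisms $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_e$ of $\Ka$. They preserve $R$. Therefore
$$N:=\operatorname{Norm}_{K/L}D(S)=\prod_{j=1}^e\sigma_j(D(S))\ \in\ R^{\times}\cap L=B^{\times}=F^{\times}.$$

Normalize the absolute values $|\cdot|_v$ of $F$ in the usual way, so that the product formula holds, and extend each of them to $\Ka$ as follows. At $v=v_{\infty}$ use $|\cdot|$. At every other $v$ use any extension of the Gauss norm on $B$, that is, of the maximum of $|\cdot|_v$ on the coefficients of a polynomial. Put $C_{v,j}=\max_i|\sigma_j(a_i)|_v\ge 1$. Each $\sigma_j(a_i)$ satisfies a monic equation over $B$, and the coefficients of that equation have Gauss norm at most $1$ for all but finitely many $v$. So all but finitely many $C_{v,j}$ equal $1$, and we may set $H=\prod_{v,j}C_{v,j}$, which does not depend on $S$. Finally,
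$$1=\prod_v|N|_v=\prod_v\prod_{j=1}^e|\sigma_j(D(S))|_v\le|D(S)|\cdot H^{M(n)},$$
where we kept the factor with $(v,j)=(v_{\infty},1)$ and bounded each of the others by Lemma~\ref{L:upper}, applied to $\|x\|=|\sigma_j(x)|_v$.
\end{proof}

It remains to see that a set which is not equidistributed has too many close pairs to satisfy Lemma~\ref{L:lower}.

\begin{proof}[Proof of Proposition~\ref{P:sets}]
Let $I=\int_T\log|y|\,d\nu(y)\in[-\infty,\infty)$. The continuous homomorphism $\phi_t$ maps $\tors$ onto itself, hence maps the compact group $T$ onto itself, hence preserves $\nu$. Since $\phi_t(y)=\prod_{z\in\phi[t]}(y-z)$ and $\nu$ is translation invariant, we get $I=dI$. In particular,
\begin{equation}
\label{E:I}
I\le 0.
\end{equation}

For $\rho>0$, the ball $T_\rho=\{y\in T:|y|\le\rho\}$ is an open subgroup of $T$. It has finitely many cosets, all of measure $\nu(T_\rho)$. For a stable set $S\subset\tors$ with $n\ge 2$ elements, consider
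$$V_S(\rho):=\sum_{U\in T/T_\rho}\bigl(\dirac_S(U)-\nu(U)\bigr)^2=\sum_{U\in T/T_\rho}\dirac_S(U)^2-\nu(T_\rho).$$
The last sum is the proportion of pairs $(y,z)\in S^2$ with $|y-z|\le\rho$. Taking complements,
$$V_S(\rho)=\nu\{y\in T:|y|>\rho\}-\frac{1}{n^2}\#\{(y,z)\in S^2:|y-z|>\rho\}.$$
Let $\epsilon>0$, and integrate this identity against $d\rho/\rho$ over $[\epsilon,\infty)$. For $u\ge 0$, the indicator function of $\{\rho<u\}$ integrates to $\log\max(u,\epsilon)-\log\epsilon$. Writing $I_\epsilon=\int_T\log\max(|y|,\epsilon)\,d\nu(y)$, we obtain
\begin{equation}
\label{E:energy}
\begin{split}
\int_\epsilon^\infty V_S(\rho)\,\frac{d\rho}{\rho}
&=I_\epsilon-\frac{1}{n^2}\sum_{y,z\in S}\log\max(|y-z|,\epsilon)\\
&\le I_\epsilon-\frac{\log\epsilon}{n}+\frac{M(n)\log H}{n^2}.
\end{split}
\end{equation}
Here the terms with $y=z$ add up to $n\log\epsilon$. The others add up to at least $\log|D(S)|$, which we bounded by Lemma~\ref{L:lower}.

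Now fix $\rho_0>0$. On each of the finitely many nonzero cosets of $T_{\rho_0}$, the absolute value is a constant larger than $\rho_0$. So there is $\rho_1>\rho_0$ with $T_\rho=T_{\rho_0}$ for all $\rho\in[\rho_0,\rho_1]$. As $V_S\ge 0$, inequality \eqref{E:energy} gives
$$\log(\rho_1/\rho_0)\cdot\limsup_{k\to\infty}V_{S_k}(\rho_0)\le I_\epsilon\qquad\text{for }0<\epsilon\le\rho_0.$$
As $\epsilon\to 0$, the right side decreases to $I$ by monotone convergence. By \eqref{E:I}, $V_{S_k}(\rho_0)\to 0$. Thus $\dirac_{S_k}(U)\to\nu(U)$ for every coset $U$ of every $T_{\rho_0}$. By uniform continuity, each continuous function on $T$ is a uniform limit of linear combinations of indicator functions of such cosets. Hence $\dirac_{S_k}\goes\nu$.
\end{proof}

\section{Drinfeld modules with an arbitrary coefficient ring}
\label{se:extensions}

The paper \cite{G} considers only $A=\mathbb{F}_q[t]$. Since Theorem~\ref{T:equi} allows extra endomorphisms, the general case follows from it.

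\begin{corollary}
Let $A'$ be the ring of functions on a smooth projective curve over $\mathbb{F}_q$ which are regular outside a closed point $\infty$. Let $\phi:A'\to K\{\tau\}$ be a Drinfeld module of generic characteristic over a finitely generated field $K$, and give $K$ any absolute value lying over $\infty$. Then the conclusion of Theorem~\ref{T:equi} holds for $\phi$.
\end{corollary}

\begin{proof}
Choose a nonconstant $t\in A'$. Then $|t|>1$, so the absolute value lies over the infinite place of $\mathbb{F}_q(t)$. Every nonzero element of $A'$ divides a nonzero element of $\mathbb{F}_q[t]$, so $\phi$ and its restriction to $\mathbb{F}_q[t]$ have the same torsion points. Apply Theorem~\ref{T:equi} to the restriction.
\end{proof}

\end{document}
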